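\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\HS{\mathrm{HS}}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^2}
\def\C{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On maximal electromagnetic chirality for scatterers made of a given material}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximally electromagnetically chiral object scatters waves of one helicity and is invisible to the other. We ask whether nonmagnetic scatterers can approach this ideal. For a given dielectric or metal and a given size, we prove that each of the four helicity blocks of the far field operator carries at least a fixed fraction of its norm, uniformly over all measurable shapes. The chirality therefore stays at a positive distance from its maximum. We then show that both restrictions are needed. Bodies made of any one transparent material, however weak its contrast, approach the maximum as their size grows. Tubes contained in any one ball approach it as their permittivity grows.
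\end{abstract}

\section{Introduction}
Let $B_R\subset\R^3$ be the ball of radius $R$ about the origin, and let $\varepsilon$ be a bounded measurable $3\times3$ matrix function equal to $I$ outside $B_R$. It is the relative permittivity of a nonmagnetic scatterer. We choose the unit of length so that the wave number is one. For an incident field $E^i$, the total field $E=E^i+E^s\in H_{loc}(\curl;\R^3)$ solves
\begin{equation}\label{max}
\begin{cases}
\curl\curl E-\varepsilon E=0 \quad\text{in }\R^3,\\
\lim_{|x|\to\infty}\big(\curl E^s\times x-i|x|E^s\big)=0 .
\end{cases}
\end{equation}
The far field pattern is defined by $E^s(x)=\frac{e^{i|x|}}{4\pi|x|}\big(E^\infty(\hat x)+O(|x|^{-1})\big)$, where $\hat x=x/|x|$.

For a matrix or an operator we write $\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/2i$. Given $0<c\le1$, we call $\varepsilon$ \emph{$c$-admissible} if $\varepsilon=I+\theta\Lambda^{-1}$ in $B_R$, where the scalar function $\theta$ and the matrix function $\Lambda$ are measurable and
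\begin{equation}\label{adm}
0\le\theta\le1,\quad \int\theta>0,\quad |\Lambda|\le c^{-1},\quad \Im\Lambda\le0,\quad \Re(\omega\Lambda)\ge cI,\quad \Re\big(\omega(\Lambda+I)\big)\ge cI
\end{equation}
for some constant $\omega$ with $|\omega|=1$. The main example is a measurable set $D\subset B_R$ of positive volume, filled with one material:
\begin{equation}\label{hom}
\varepsilon=\big(1+(\varepsilon_r-1)1_D\big)I,\qquad \Im\varepsilon_r\ge0,\quad \varepsilon_r\notin(-\infty,0]\cup\{1\}.
\end{equation}
Here $c$ depends only on $\varepsilon_r$, because the segment $(\varepsilon_r-1)^{-1}+[0,1]$ avoids zero. This covers transparent dielectrics and absorbing metals.

For $g$ in the space $L^2_t(\Sp)$ of tangential fields, let $Hg(x):=\int_{\Sp}g(d)e^{id\cdot x}ds(d)$, and let $Fg$ be the far field pattern produced by $E^i=Hg$. The operator $\C g(d):=i\,d\times g(d)$ satisfies $\curl Hg=H\C g$. Its eigenspaces $V^\pm$, with orthogonal projections $P^\pm=(I\pm\C)/2$, describe the waves of helicity $\pm1$. The far field operator thus takes the matrix form
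\begin{equation}\label{blocks}
F=\begin{bmatrix}F^{++}&F^{+-}\\F^{-+}&F^{--}\end{bmatrix},\qquad F^{pq}:=P^pFP^q .
\end{equation}
Let $\sigma^{pq}_1\ge\sigma^{pq}_2\ge\dots$ be the singular values of $F^{pq}$. The normalized \emph{electromagnetic chirality} $M(F)\in[0,1]$ is given by
\begin{equation}\label{M}
M(F)^2:=1-\frac{2}{\|F\|_{\HS}^2}\sum_j\big(\sigma_j^{++}\sigma_j^{--}+\sigma_j^{+-}\sigma_j^{-+}\big),
\end{equation}
where $\HS$ indicates the Hilbert--Schmidt norm. For a reciprocal scatterer, $M=1$ means invisibility to one helicity. The question we address is whether the supremum of $M$ over all shapes made of a given material is equal to one.

The measure \eqref{M} was introduced by Fernandez-Corbaton, Fruhnert and Rockstuhl \cite{FFR}, and its mathematical formulation is due to Arens, Hagemann, Hettlich and Kirsch \cite{AHHK}. Conditions for $M=1$ in materials with an intrinsic magnetoelectric coupling are studied in \cite{FFR,OT}. For ordinary materials the problem has been attacked by numerical shape optimization, for dielectric tubes in \cite{AGK}, for metallic wires in \cite{FGKR,GS} and for perfect conductors in \cite{AGKS}. For example, the silver helices of \cite{GS} exceed $M=0.9$ in the infrared but reach only $0.58$ at 500\,nm. The effect of absorption on the off-diagonal blocks is discussed in \cite{LA}.

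The closest theorem we know is due to Arens, Griesmaier, Kn\"oller and Schurr \cite{AGKS}. They show that $F^{++}$, or $F^{--}$, determines a perfect conductor, and conclude that no perfect conductor has $M=1$. They also indicate that their results carry over to transmission conditions. A statement of this kind concerns one obstacle at a time and does not decide whether the supremum is one.

We prove that the supremum is strictly less than one when the size and the material are fixed, with no assumption on the geometry. For transparent materials we prove that it tends to one when either the size or the permittivity tends to infinity.

The first result rests on an idea of Kar and Sini \cite{KS} from inverse elastic scattering. They use a pure pressure wave and a pure shear wave whose sum is of lower order on the scatterer, so that one energy estimate bounds all four far field blocks from below. We apply this to the two helicities. To obtain bounds that are uniform in the shape, we use evanescent waves in place of their singular sources. The other results are proved by constructions, whose ingredients are credited where they are used.

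Section 2 relates $F$ to the fundamental tensor. Section 3 contains the main result, Theorem \ref{main}, and its consequences for $M$. Its three parts are proved in Sections 4, 5 and 6. Three computations needed in Section 5 are collected in the Appendix.

\section{The link between the far field operator and the fundamental tensor}
The products $\langle\cdot,\cdot\rangle$ are those of $L^2$, linear in the first argument, and the dot product is bilinear. Let $\Phi(x):=e^{i|x|}/(4\pi|x|)$. For $f\in L^2$ with compact support, the radiating solution of $\curl\curl E-E=f$ and its far field pattern are
\[
Gf:=(I+\nabla\div)(\Phi*f),\qquad H^*f(\hat x)=(I-\hat x\hat x^\top)\int e^{-i\hat x\cdot y}f(y)\,dy,
\]
see \cite{CK}. Let $\Gamma$ be the orthogonal projection of $L^2(\R^3)^3$ onto the gradient fields. Expanding $\Phi$ at the origin gives
\begin{equation}\label{split}
G=-\Gamma+K,\qquad K(x)=\frac{I+\hat x\hat x^\top}{8\pi|x|}+O(1),
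\end{equation}
where $K$ denotes both a convolution operator and its kernel. In particular $K$ is compact on $L^2(B_R)^3$. Since $\Im\Phi(x)=(16\pi^2)^{-1}\int_{\Sp}e^{id\cdot x}ds(d)$, we have
\begin{equation}\label{imG}
\Im\langle Gf,f\rangle=(16\pi^2)^{-1}\|H^*f\|^2 .
\end{equation}
If $f$ is supported in $B_R$ and $R\ge1$, the estimates of Agmon and H\"ormander \cite{AH}, together with interior elliptic regularity, give
\begin{equation}\label{AH}
\|H^*f\|\le CR^{1/2}\|f\|,\qquad \|Gf\|_{L^2(B_R)}\le CR\|f\|
\end{equation}
with an absolute constant $C$.

Problem \eqref{max} is equivalent to $E=E^i+G(\varepsilon-I)E$ in $B_R$. Let $\varepsilon$ be admissible and $E^i=Hg$. With $u:=\theta^{1/2}\Lambda^{-1}E$ and $H_\theta:=\theta^{1/2}H$, the problem becomes
\begin{equation}\label{LS}
Au=H_\theta g,\qquad Fg=H_\theta^*u,\qquad A:=\Lambda-\theta^{1/2}G\theta^{1/2}\ \text{ on }L^2(B_R)^3 .
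\end{equation}
As $0\le\theta^{1/2}\Gamma\theta^{1/2}\le I$, condition \eqref{adm} gives the energy estimate
\begin{equation}\label{coer}
\Re\big(\omega(\Lambda+\theta^{1/2}\Gamma\theta^{1/2})\big)\ge cI .
\end{equation}
The next lemma defines $F$ without using unique continuation, which is not available for measurable coefficients.

\begin{lemma}\label{direct}
Equation \eqref{LS} is solvable for every $g$, and $Fg$ does not depend on the choice of the solution. The operator $F$ is compact and $\|F\|\le16\pi^2$. If $\Im\Lambda=0$, then $F$ is normal.
\end{lemma}
\begin{proof}
By \eqref{split} and \eqref{coer}, $A$ is Fredholm. By \eqref{imG},
\begin{equation}\label{opt}
\Im\langle u,Au\rangle\ge(16\pi^2)^{-1}\|H_\theta^*u\|^2 .
\end{equation}
Hence $H_\theta^*$ vanishes on $\ker A^*$, which gives solvability, and on $\ker A$, which gives the uniqueness of $Fg$. Compactness follows from that of $H_\theta$. For a solution, \eqref{opt} reads $\|Fg\|^2\le16\pi^2\Im\langle Fg,g\rangle$, and this bounds $\|F\|$. If $\Im\Lambda=0$ there is equality, so $I+iF/(8\pi^2)$ is an isometry. It has index zero and is therefore unitary.
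\end{proof}

\section{The chirality gap and its sharpness}
\begin{theorem}\label{main}\
\begin{enumerate}
\item \emph{(Bounded size and contrast.)} For every $c$ and $R$ there is $\delta>0$ such that every $c$-admissible medium in $B_R$ satisfies $F\ne0$ and
\begin{equation}\label{gap}
\|F^{pq}\|\ge\delta\,\|F\|_{\HS}\qquad\text{for all }p,q\in\{+,-\}.
\end{equation}
\item \emph{(Large size.)} Let $\varepsilon_r>0$, $\varepsilon_r\ne1$. There are radii $R_n\to\infty$ and smooth domains $D_n\subset B_{R_n}$, diffeomorphic to a ball, whose far field operators for the material \eqref{hom} satisfy
\[
\|F_n^{++}\|_{\HS}\ge c_0R_n,\qquad \|F_n-F_n^{++}\|_{\HS}=o(R_n).
\]
Here $c_0>0$ is an absolute constant.
\item \emph{(Large contrast.)} For all $R,\varrho>0$ there is a smooth simple closed curve in $B_R$ with the following property. For every sufficiently large real $\varepsilon_r$, some tube $D\subset B_R$ about this curve satisfies $\|F-F^{++}\|_{\HS}\le\varrho\|F\|_{\HS}$.
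\end{enumerate}
\end{theorem}

The bodies in part 2 are strong scatterers. Their mean cross section for positive helicity is at least a fixed multiple of the geometric cross section of $B_{R_n}$.

Let $M^*(\varepsilon_r,R)$ be the supremum of $M(F)$ over all measurable $D\subset B_R$ of positive volume.

\begin{corollary}
For every material \eqref{hom} and every $R>0$, we have $M^*(\varepsilon_r,R)<1$. Moreover,
\[
\lim_{R\to\infty}M^*(\varepsilon_r,R)=1\quad\text{for every }\varepsilon_r\in(0,\infty)\setminus\{1\},\qquad
\lim_{\varepsilon_r\to+\infty}M^*(\varepsilon_r,R)=1\quad\text{for every }R>0 .
\]
No admissible medium is maximally chiral, and none preserves helicity.
\end{corollary}
\begin{proof}
Keeping only the term $j=1$ in \eqref{M} and using \eqref{gap}, we get $M^2\le1-4\delta^2$. Preservation of helicity means $F^{+-}=F^{-+}=0$, which \eqref{gap} excludes. If $\|F-F^{++}\|_{\HS}\le\varrho\|F\|_{\HS}$, the Cauchy--Schwarz inequality gives $M^2\ge1-2\varrho-2\varrho^2$. Since $M^*$ is nondecreasing in $R$, the two limits follow from parts 2 and 3.
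\end{proof}

The same proof applies to the smoother measure optimized in \cite{AGK,AGKS,FGKR}, where the sums in \eqref{M} are replaced by products of Hilbert--Schmidt norms. Our constant $\delta$ comes from a compactness argument and is not explicit. We do not determine the limit $R\to\infty$ for an absorbing material.

\section{Proof of Theorem \ref{main} for bounded size and contrast}
Put $v:=\int\theta$, so that $\|H_\theta\|_{\HS}^2=8\pi v$. By \eqref{split} and Schur's test, $\|\theta^{1/2}K\theta^{1/2}\|\le C(R)v^{2/3}$. Choose $v_0=v_0(c,R)>0$ so that this norm is at most $c/2$ when $v\le v_0$. We write $K=K_0+K_1$ on $L^2(B_R)^3$, where $K_0$ has finite rank $N$ and
\[
\|\theta^{1/2}K_1\theta^{1/2}\|\le c/2 .
\]
For $v\le v_0$ we take $K_0=0$ and $N=0$. For $v>v_0$ we use one fixed splitting with $\|K_1\|\le c/2$. Discarding finitely many directions in this way is familiar from monotonicity methods \cite{HPS}.

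The operator $A_1:=\Lambda+\theta^{1/2}(\Gamma-K_1)\theta^{1/2}$ satisfies $\Re(\omega A_1)\ge c/2$ and $\|A_1\|\le3/c$. Its inverse $T$ therefore satisfies
\begin{equation}\label{T}
\|T\|\le\frac2c,\qquad |\langle Tf,f\rangle|\ge\frac c2\|Tf\|^2\ge\frac{c^3}{18}\|f\|^2 .
\end{equation}
By \eqref{LS},
\begin{equation}\label{constr}
Fg=H_\theta^*TH_\theta g\qquad\text{whenever}\qquad K_0\theta^{1/2}TH_\theta g=0 .
\end{equation}
Thus $F-H_\theta^*TH_\theta$ has rank at most $N$, while $\|H_\theta^*TH_\theta\|_{\HS}\le16\pi v/c$. Using $\|F\|\le16\pi^2$, we obtain
\begin{equation}\label{upper}
\|F\|_{\HS}\le16\pi v/c\quad\text{if }v\le v_0,\qquad \|F\|_{\HS}\le C(c,R)\quad\text{if }v>v_0 .
\end{equation}

\subsection{Key inequality for the four blocks}
If the curl of an incident field is small on the scatterer, its two helicity components nearly coincide there. This leads to the following counterpart of the estimate for the mixed indicator functions in \cite{KS}. We set $\nu:=c^4/216$.

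\begin{lemma}\label{key}
Suppose that $\kappa>0$ and that $\mathcal Z\subset L^2_t(\Sp)$ is a subspace of dimension $N+1$ with
\begin{equation}\label{Z}
\|H_\theta\C g\|<\nu\|H_\theta g\|,\qquad \|H_\theta g\|^2>\kappa\|g\|^2\qquad\text{for all } g\in\mathcal Z\setminus\{0\}.
\end{equation}
Then $\|F^{pq}\|\ge c^3\kappa/144$ for all $p,q$.
\end{lemma}
\begin{proof}
Put $g^\pm:=g\pm\C g\in V^\pm$. Choose $g\in\mathcal Z$ of norm one such that $g^q$ satisfies the $N$ linear conditions in \eqref{constr}. With $f:=H_\theta g$ and $f':=H_\theta\C g$, estimate \eqref{T} gives
\[
|\langle Fg^q,g^p\rangle|=|\langle T(f+qf'),f+pf'\rangle|\ge\Big(\frac{c^3}{18}-\frac{6\nu}{c}\Big)\|f\|^2\ge\frac{c^3\kappa}{36}.
\]
The claim follows because $\|g^\pm\|\le2$.
\end{proof}

To construct $\mathcal Z$ we use the evanescent waves
\[
E_\tau:=\curl(e_2e^{i\zeta\cdot x}),\qquad \zeta:=(\sqrt{1+\tau^2},0,-i\tau),\quad\tau>0 .
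\]
Since $\zeta\cdot\zeta=1$, we have $\curl E_\tau=e_2e^{i\zeta\cdot x}$, and hence
\begin{equation}\label{evan}
|\curl E_\tau(x)|=e^{\tau x_3},\qquad |E_\tau(x)|=\sqrt{1+2\tau^2}\,e^{\tau x_3}.
\end{equation}
The partial sums of the spherical wave expansion of $e^{i\zeta\cdot x}$ are scalar Herglotz functions, and they converge locally uniformly with all derivatives. Therefore $E_\tau$ is a limit in $C^1(\overline{B_R})$ of fields $Hg$.

\subsection{The case $v\le v_0$}
Fix $\tau$ with $(1+2\tau^2)^{-1/2}<\nu$. Approximating $E_\tau$ and normalizing, we find $g_0$ of norm one and $\kappa_0>0$, both depending only on $c$ and $R$, such that
\[
|H\C g_0|<\nu|Hg_0|\quad\text{and}\quad|Hg_0|^2>\kappa_0\quad\text{on }\overline{B_R}.
\]
The span of $g_0$ satisfies \eqref{Z} with $\kappa=\kappa_0v$. Lemma \ref{key} and \eqref{upper} now give \eqref{gap}, since the factor $v$ cancels.

\subsection{The case $v>v_0$}
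The set $\mathcal K:=\{\theta:0\le\theta\le1,\ \int\theta\ge v_0\}$ is weak-$*$ compact in $L^\infty(B_R)$. Fix $\theta\in\mathcal K$, and let $h$ be the essential supremum of $x_3$ on $\{\theta>0\}$. Consider the unit vectors $f_\tau:=\theta^{1/2}E_\tau/\|\theta^{1/2}E_\tau\|$. By \eqref{evan}, for each $t>0$ their norm outside the slab $\{h-t<x_3\le h\}$ tends to zero as $\tau\to\infty$. The part of this slab in $B_R$ has volume $O(t)$, so $f_\tau\to0$ weakly.

We can thus choose $\tau_0<\dots<\tau_N$ successively, with $\tau_0$ as large as we wish, so that the Gram matrix of the $f_{\tau_j}$ is at least $I/2$. For $E=\sum_ja_jE_{\tau_j}/\|\theta^{1/2}E_{\tau_j}\|$ we then have
\[
\|\theta^{1/2}E\|^2\ge\tfrac12\sum_j|a_j|^2,\qquad \|\theta^{1/2}\curl E\|^2\le\frac{N+1}{1+2\tau_0^2}\sum_j|a_j|^2 .
\]
Take $\tau_0$ large and replace each $E_{\tau_j}$ by a sufficiently close field $Hg_j$. The span of $g_0,\dots,g_N$ then satisfies \eqref{Z} for some $\kappa>0$.

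Condition \eqref{Z} says that two Hermitian matrices are positive definite, and their entries are weak-$*$ continuous in $\theta$. The same $\mathcal Z$ and $\kappa$ therefore serve in a neighbourhood of $\theta$. A finite cover of $\mathcal K$ gives one $\kappa=\kappa(c,R)>0$ for all $\theta\in\mathcal K$. Lemma \ref{key} and \eqref{upper} complete the proof of part 1.

\section{Proof of Theorem \ref{main} for the large size case}
We design a large, weak and optically active medium in which most rays of negative helicity are delayed by a whole number of periods. We then replace this medium by a fine structure made of the given material. Tuning phase delays to multiples of $2\pi$ is known from invisibility devices \cite{Le}. Our source of optical activity is the conical spiral modulation known from liquid crystals \cite{CM}.

\subsection{Two lemmas}
Suppose that the numerical ranges of the matrices $\varepsilon(x)$, $x\in\R^3$, lie in one compact convex set avoiding zero. Then
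\begin{equation}\label{static}
I+\Gamma(\varepsilon-I)\ \text{ is invertible on }L^2(B_R)^3,
\end{equation}
with a bound depending only on that set. Indeed, on $\R^3$ the equation $E+\Gamma(\varepsilon-I)E=f$ means $(I-\Gamma)E=(I-\Gamma)f$ and $\Gamma\varepsilon E=\Gamma f$, and the Lax--Milgram lemma applies. Invertibility passes to $B_R$ because $\varepsilon-I$ vanishes outside it. In particular, $I-G(\varepsilon-I)$ is Fredholm of index zero.

We use three facts on $H$-convergence due to Murat and Tartar, see \cite[Chapters 1 and 2]{Al}. They concern real symmetric matrix fields on $B_R$ lying between two fixed positive multiples of $I$.
\begin{itemize}
\item[(H1)] $H$-convergence is metrizable and is implied by convergence in measure.
\item[(H2)] If $\varepsilon_n$ $H$-converges to $\varepsilon$ and $\xi\in\R^3$, there are functions $w_n\rightharpoonup\xi\cdot x$ in $H^1$ such that $\varepsilon_n\nabla w_n\rightharpoonup\varepsilon\xi$ in $L^2$ and $\div(\varepsilon_n\nabla w_n)$ converges in $H^{-1}$.
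\item[(H3)] Call $\varepsilon_*$ a laminate if $\varepsilon_*=I$, or if
\begin{equation}\label{lam}
v(\varepsilon_*-I)^{-1}=(\varepsilon_r-1)^{-1}I+(1-v)\mathsf M
\end{equation}
for some $v\in(0,1)$ and some real symmetric $\mathsf M\ge0$ of trace one. Every measurable field of laminates is an $H$-limit of media of the form \eqref{hom}.
\end{itemize}
By Appendix \ref{A1} there is $\gamma=\gamma(\varepsilon_r)\in(0,1/4)$ such that all the matrices
\begin{equation}\label{cone}
I+\kappa(I+Z),\qquad \kappa(\varepsilon_r-1)\ge0,\quad|\kappa|\le\gamma,\quad Z\text{ real symmetric},\quad|Z|\le\gamma,
\end{equation}
are laminates.

\begin{lemma}\label{homog}
Let $\varepsilon$ take values of the form \eqref{cone}, and let $I-G(\varepsilon-I)$ be invertible on $L^2(B_R)^3$. Then its far field operator is a Hilbert--Schmidt limit of the far field operators of smooth bodies $D_n\subset B_R$ of permittivity $\varepsilon_r$, each diffeomorphic to a ball.
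\end{lemma}
\begin{proof}
Every measurable subset of $B_R$ is a limit in measure of such bodies: approximate it by finitely many disjoint balls and join them in a chain by thin tubes. By (H1) and (H3), we can therefore choose the $D_n$ so that their permittivities $\varepsilon_n$ $H$-converge to $\varepsilon$.

Suppose that $E_n=E_n^i+G(\varepsilon_n-I)E_n$, where the incident fields converge to $E^i$ in $C^1(\overline{B_R})$, and that $E_n\rightharpoonup E$ in $L^2(B_R)$. Then $\curl E_n$ is bounded in $L^2(B_R)$ and $\div(\varepsilon_nE_n)=0$. Apply the div--curl lemma to both sides of $\varepsilon_nE_n\cdot\nabla w_n=E_n\cdot\varepsilon_n\nabla w_n$, with $w_n$ from (H2). This gives $\varepsilon_nE_n\rightharpoonup\varepsilon E$, and hence $E=E^i+G(\varepsilon-I)E$.

We claim that for large $n$ the problems are uniquely solvable and that the solutions for unit plane waves are uniformly bounded. Otherwise there is a subsequence as above with $\|E_n\|=1$ and $E^i=0$. Then $E=0$, and the compactness of $K$ gives
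\[
\big(I+\Gamma(\varepsilon_n-I)\big)E_n=E_n^i+K(\varepsilon_n-I)E_n\to0 .
\]
This contradicts \eqref{static}.

Consequently $(\varepsilon_n-I)E_n\rightharpoonup(\varepsilon-I)E$ for each incident plane wave. The kernels of the far field operators thus converge pointwise and boundedly on $\Sp\times\Sp$, hence in $L^2$.
\end{proof}

The second lemma lets us avoid resonances. It is a form of spectral averaging \cite{CH}. Averaging over a parameter to estimate cross sections goes back at least to \cite{ES}.

\begin{lemma}\label{aver}
Let $\varepsilon^0\ge I/2$ be bounded, real symmetric and equal to $I$ outside $B_R$. Put $\varepsilon^t:=\varepsilon^0+t1_{B_R}I$. Then $I-G(\varepsilon^t-I)$ is invertible for all but finitely many $t\in[-\frac14,\frac14]$. For $r\in L^2(B_R)^3$, let $\Psi_tr$ be the far field pattern of the radiating solution of $\curl\curl E-\varepsilon^tE=r$. Then
\[
\int_{-1/4}^{1/4}\|\Psi_tr\|^2dt\le16\pi^3\|r\|^2 .
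\]
\end{lemma}
\begin{proof}
By \eqref{static}, $I-G(\varepsilon^t-I)$ is an analytic Fredholm family of index zero on $\mathbb C\setminus(-\infty,-\frac12]$. If $E=G((\varepsilon^t-I)E+r)$, then \eqref{imG} gives
\begin{equation}\label{herg}
\Im\langle E,r\rangle=(16\pi^2)^{-1}\|E^\infty\|^2+(\Im t)\|E\|^2_{L^2(B_R)} .
\end{equation}
Taking $r=0$ proves injectivity for $\Im t>0$. The first claim then follows from the analytic Fredholm theorem.

By \eqref{herg}, the analytic function $m(t):=\langle E,r\rangle$ satisfies $\Im m\ge0$ and $|m|\le\|r\|^2/\Im t$ in the upper half plane. By Herglotz's theorem it is the Cauchy transform of a positive measure of mass at most $\|r\|^2$. Hence $\int_\R\Im m(t+iy)\,dt\le\pi\|r\|^2$ for $y>0$. Let $y\to0$ and use Fatou's lemma and \eqref{herg}.
\end{proof}

\subsection{The medium}
There are two parameters. First we fix $Q\ge10$, and then we let $\eta\to0$. Constants $C$ are absolute. Constants $C_Q$ and $O_Q(\cdot)$ may depend on $Q$ and $\varepsilon_r$, but not on $\eta$ or on the incident direction $d$. We put $R:=4\eta^{-2}$ and use the slow variable
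\[
X:=\eta^2x=Y+sd,\qquad Y\perp d .
\]
With indices taken modulo $3$, let $m_j:=(e_{j+1}+ie_{j+2})/\sqrt2$ and $S_j:=m_je_j^\top+e_jm_j^\top$. We define the real symmetric matrices
\begin{equation}\label{medium}
S(x):=\sum_{j=1}^3\big(S_je^{iQx_j}+\overline{S_j}e^{-iQx_j}\big),\qquad
\varepsilon^0(x):=I+\eta\big(a(X)I+\sqrt Q\,\beta(X)S(x)\big)+\eta^2b(X)I .
\end{equation}
The functions $\beta$, $a$, $b$ are smooth, real and radial. To choose them we use the Abel inversion $\mathcal A$ of Appendix \ref{A2}, which satisfies $\int_\R(\mathcal Ah)(Y+sd)\,ds=h(Y)$.
\begin{enumerate}
\item The function $\beta\not\equiv0$ is supported in $|X|\le1/2$ and is fixed once and for all.
\item Let $h_0$ be smooth and radial, equal to $1$ for $|Y|\le1-1/Q$, equal to $0$ for $|Y|\ge1$, and strictly decreasing in between. Then $\mathcal Ah_0$ is positive in the open unit ball and zero outside. Put $a:=2\alpha\mathcal Ah_0$. The constant $\alpha$ has the sign of $\varepsilon_r-1$, and $|\alpha|$ is so large that $\sqrt Q|\beta S|\le\gamma|a|/2$. Define
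\[
\phi(X):=\frac12\int_{-\infty}^sa(Y+td)\,dt,\qquad\text{so that}\quad\phi=\alpha h_0(Y)\ \text{ for }s\ge1 .
\]
\item The function $Y\mapsto\int_{-1}^1|\nabla\phi(Y+sd)|^2ds$ is smooth and radial, and it does not depend on $d$. Let $h_1$ be a smooth radial function which agrees with it for $|Y|\le1-1/Q$ and has compact support in $|Y|<1$. Put $b:=\mathcal Ah_1+2(Q-1)\beta^2$.
\end{enumerate}
We let $\eta\to0$ through values with $\alpha/\eta\in2\pi\mathbb Z$. Let $\mathcal T$ be the interval between $0$ and $\eta^3\operatorname{sign}\alpha$. Since $b$ has compact support in $\{a\ne0\}$, we have $\eta|b|\le\gamma|a|/2$ for small $\eta$. Hence, for small $\eta$ and all $t\in\mathcal T$, the medium $\varepsilon^t$ takes values of the form \eqref{cone}, with $\kappa=\eta a+t$ in $B_R$.

\subsection{An approximate total field}
Let $E^i=pe^{id\cdot x}$, where $|p|=1$ and $\C_dp:=i\,d\times p=\pm p$. We look for
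\[
E^w=e^{i(d\cdot x+\phi(X)/\eta)}\big(U_0(X)+\eta U_1(X,x)+\eta^2U_2(X,x)\big),
\]
where $d\cdot U_0=0$ and $U_1,U_2$ are trigonometric polynomials in $x$ with frequencies in $Q\mathbb Z^3$. Put
\[
\ell(\xi,\xi'):=2(\xi\cdot\xi')I-\xi\xi'^\top-\xi'\xi^\top,\qquad L(\xi):=\tfrac12\ell(\xi,\xi)-I .
\]
Thus $L$ is the symbol of $\curl\curl-I$. We have $L(d)=-dd^\top$ and
\begin{equation}\label{Linv}
L(\xi)^{-1}=\frac{I-\xi\xi^\top}{|\xi|^2-1}\qquad\text{for }|\xi|\ne1 .
\end{equation}
Let $\Xi:=d-i\nabla_x$ act on the fast variable. By \eqref{Linv}, $L(\Xi)$ is invertible on the trigonometric polynomials above that have mean zero. Conjugating by the exponential turns $\curl\curl-I$ into $L(\Xi+\eta\nabla\phi-i\eta^2\nabla_X)$. The term of order $1$ in $(\curl\curl-\varepsilon^0)E^w$ vanishes because $d\cdot U_0=0$. The terms of order $\eta$ and $\eta^2$ vanish if
\begin{align}
L(\Xi)U_1+\big(\ell(d,\nabla\phi)-a-\sqrt Q\beta S\big)U_0&=0,\label{o1}\\
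L(\Xi)U_2+\big(\ell(\Xi,\nabla\phi)-a-\sqrt Q\beta S\big)U_1+\big(\ell(d,-i\nabla_X)+\tfrac12\ell(\nabla\phi,\nabla\phi)-b\big)U_0&=0.\label{o2}
\end{align}
Since $2d\cdot\nabla\phi=a$, equation \eqref{o1} is solved by
\[
U_1:=-(\nabla\phi\cdot U_0)d+\sqrt Q\,\beta\,L(\Xi)^{-1}(SU_0).
\]
Let $\Pi:=I-dd^\top$. Equation \eqref{o2} can be solved for $U_2$ exactly when $\Pi$ annihilates the mean in $x$ of the other terms. We then take the solution whose mean is parallel to $d$. The terms containing $U_1$ and $U_0$ contribute, respectively,
\[
(\nabla\phi\cdot U_0)\Pi\nabla\phi-Q\beta^2WU_0\qquad\text{and}\qquad
-2i\partial_sU_0+(|\nabla\phi|^2-b)U_0-(\nabla\phi\cdot U_0)\Pi\nabla\phi,
\]
where $W:=\Pi\,\operatorname{mean}\big(S\,L(\Xi)^{-1}S\big)\Pi$. So we define $U_0$ by
\begin{equation}\label{transp}
2i\partial_sU_0=\big(|\nabla\phi|^2-b-Q\beta^2W\big)U_0,\qquad U_0=p\ \text{ for }s\le-1 .
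\end{equation}
With these choices, $(\curl\curl-\varepsilon^0)E^w=O_Q(\eta^3)$ in $B_R$. Moreover, $E^w=E^i$ outside the half cylinder $\{|Y|\le1,\ s\ge-1\}$.

We show in Appendix \ref{A3} that $W$ is Hermitian and that, uniformly in $d$,
\begin{equation}\label{W}
W=-2\Pi-2Q^{-1}\C_d+O(Q^{-2}).
\end{equation}
The evolution \eqref{transp} is therefore unitary. On vectors orthogonal to $d$, its coefficient is
\[
|\nabla\phi|^2-\mathcal Ah_1+2\beta^2(I+\C_d)+O(\beta^2/Q).
\]
If $|Y|<1-1/Q$ and $s\ge1$, then $\nabla\phi=0$ and $e^{i\phi/\eta}=1$. On such a ray, $|\nabla\phi|^2-\mathcal Ah_1$ has integral zero. Put
\[
\Theta:=e^{i\phi/\eta}U_0-p,\qquad h_-:=0,\qquad h_+(Y):=\exp\Big(-2i\int_\R\beta^2(Y+sd)\,ds\Big)-1 .
\]
Duhamel's formula gives, for $s\ge1$,
\begin{equation}\label{Theta}
|\Theta-h_\pm p|\le C/Q\quad\text{if }|Y|<1-1/Q .
\end{equation}
The same difference is at most $4$ everywhere and vanishes for $|Y|\ge1$.

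Next we make the scattered part radiating. Fix a smooth function $\vartheta(s)$ equal to $1$ for $s\le2$ and to $0$ for $s\ge3$. The field $V:=\vartheta(s)(E^w-E^i)$ is supported in $B_R$. Where $\vartheta'\ne0$, the field $e^{-id\cdot x}(E^w-E^i)$ equals $\Theta+O_Q(\eta)$ and has gradient $O_Q(\eta)$. Since $\ell(d,d)\Theta=2\Theta$, commuting $\curl\curl$ with $\vartheta$ gives
\begin{equation}\label{f}
(\curl\curl-\varepsilon^0)(E^i+V)=f+r,\qquad f:=-2i\eta^2\vartheta'(s)\Theta(X)e^{id\cdot x}.
\end{equation}
Here $r=O_Q(\eta^3)$, and both $f$ and $r$ are supported in $B_R$. Thus $\|r\|\le C_Q$ and $\|f\|\le C\eta^{-1}$.

The source $f$ sends almost nothing back to the medium:
\begin{equation}\label{back}
Gf(x)=O_Q(\eta^3)\qquad\text{for }|x|\le\eta^{-2}.
\end{equation}
To see this, write the kernel of $G$ as $e^{i|z|}k(z)$, where the derivatives of $k$ of order $j$ are $O(|z|^{-1-j})$ for $|z|\ge1$. For $y\in\operatorname{supp}f$ we have $d\cdot(y-x)\ge\eta^{-2}$. Hence the derivative $d\cdot\nabla_y$ of the phase $|x-y|+d\cdot y$ is at least one. Each application of $d\cdot\nabla_y$ to this derivative, to $k$ or to $\vartheta'\Theta$ gains a factor $\eta^2$, because $\phi$ does not depend on $s$ there. Repeated integration by parts along $d$ proves \eqref{back}.

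Finally put $E^a:=E^i+V-Gf$. The field $E^a-E^i$ is radiating, with far field pattern $-H^*f$, and
\begin{equation}\label{res}
(\curl\curl-\varepsilon^t)E^a=r_0-tr_1,\qquad r_0:=r+(\varepsilon^0-I)Gf,\quad r_1:=1_{B_R}E^a .
\end{equation}
By \eqref{back} and \eqref{AH}, $\|r_0\|\le C_Q$ and $\|r_1\|\le C_Q\eta^{-3}$.

\subsection{End of the proof}
Let $E_t^\infty$ be the exact far field pattern of $\varepsilon^t$ for the incident wave above. By \eqref{res},
\[
E_t^\infty+H^*f=-\Psi_tr_0+t\Psi_tr_1 .
\]
The sources $r_0,r_1$ do not depend on $t$, and $|t|\le\eta^3$ on $\mathcal T$. Lemma \ref{aver} therefore gives $\int_{\mathcal T}\|E_t^\infty+H^*f\|^2dt\le C_Q$. We integrate over $d$ and sum over the two helicities. It follows that there is one non-exceptional $t\in\mathcal T$ with
\begin{equation}\label{goodt}
\sum_\pm\int_{\Sp}\|E_t^\infty+H^*f\|^2ds(d)\le C_Q\eta^{-3}\le C_Q\eta R^2 .
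\end{equation}

It remains to estimate $H^*f$. Let $f_\pm$ be defined like $f$, with $h_\pm p$ in place of $\Theta$. The annulus not covered by \eqref{Theta} has area at most $2\pi/Q$. Hence $\|f-f_\pm\|^2\le C\eta^{-2}/Q$, and \eqref{AH} gives
\begin{equation}\label{err}
\|H^*f-H^*f_\pm\|\le CQ^{-1/2}R .
\end{equation}
We have $f_-=0$. If $\widehat{h_+}$ denotes the Fourier transform on the plane $d^\perp$, then
\[
H^*f_+(\hat x)=-2i\eta^{-4}\,\widehat{h_+}(\eta^{-2}\Pi\hat x)\Big(\int\vartheta'(s)e^{i\eta^{-2}(1-\hat x\cdot d)s}ds\Big)(I-\hat x\hat x^\top)p .
\]
On the hemisphere $\hat x\cdot d>0$ substitute $\Pi\hat x=\eta^2\xi$. For fixed $\xi$ we have $1-\hat x\cdot d=O(\eta^4)$, so the integral in brackets tends to $-1$. Fatou's lemma gives
\begin{equation}\label{low}
\liminf_{\eta\to0}\eta^4\|H^*f_+\|^2\ge4\int|\widehat{h_+}(\xi)|^2d\xi>0 .
\end{equation}
By rotation invariance $\|H^*f_+\|$ does not depend on $d$, and the right side depends only on $\beta$.

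For the medium $\varepsilon^t$, the number $\|FP^\pm\|_{\HS}^2$ is the integral over $d$ of $\|E_t^\infty\|^2$ for helicity $\pm$. Take $Q$ large and then $\eta$ small. From \eqref{goodt}--\eqref{low} we obtain
\[
\|FP^-\|_{\HS}<CQ^{-1/2}R,\qquad \|FP^+\|_{\HS}>2c_0R
\]
with an absolute constant $c_0>0$. By Lemma \ref{homog}, the same inequalities hold for a smooth body in $B_R$ of permittivity $\varepsilon_r$, diffeomorphic to a ball. Its far field operator is normal by Lemma \ref{direct}, so $\|P^-F\|_{\HS}=\|FP^-\|_{\HS}$. Therefore $\|F-F^{++}\|_{\HS}\le2CQ^{-1/2}R$. Letting $Q\to\infty$ proves part 2.

\section{Proof of Theorem \ref{main} for the large contrast case}
A thin loop of high permittivity has a resonance with an almost uniform current, as observed in \cite{FMM}. We choose a loop whose uniform current radiates almost pure helicity, and we work slightly below this resonance.

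\subsection{The curve}
A unit current on a closed curve $z$ has the far field pattern $w_z(\hat x):=(I-\hat x\hat x^\top)\oint e^{-i\hat x\cdot z}dz$. Note that $\oint Hg\cdot dz=\langle g,w_z\rangle$.

\begin{lemma}\label{curve}
There are smooth simple closed curves in $B_R$ for which $w_z\ne0$ and $\|P^-w_z\|/\|w_z\|$ is arbitrarily small.
\end{lemma}
\begin{proof}
Let $m\in C_c^\infty(B_R;\R^3)$. Then $H^*\curl m$ is a limit of Riemann sums $\sum_jH^*\curl(a_j\delta_{y_j})$, with distinct points $y_j$ and real vectors $a_j\ne0$. By Stokes' theorem, the circle about $y_j$ with area vector $ta_j$ has the far field pattern $tH^*\curl(a_j\delta_{y_j})+o(t)$ as $t\to0$. For small $t$ these circles are disjoint. Join them into one simple curve by narrow bands that respect their orientations, and smooth the corners. By Stokes' theorem again, this changes the total pattern by as little as we wish. Thus $H^*\curl m$ is a limit of positive multiples of patterns $w_z$.

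Now take $m=m_0+\curl m_0$, where $m_0$ is a real mollification of $e_3\delta_0$. Since $H^*\curl=\C H^*$, we have $H^*\curl m=(I+\C)H^*m_0\in V^+$. For a narrow mollifier, this is close to the nonzero field $(I+\C)(I-\hat x\hat x^\top)e_3$.
\end{proof}

\subsection{The far field operator of a thin tube}
Fix such a curve $z(s)$, parametrized by arc length and of length $l$. Constants may now depend on the curve. Let $D$ be the tube of small radius $\rho$ about it, and let $\sigma\in(0,1)$. We put
\[
\lambda:=\tfrac12\rho^2\log(1/\rho),\qquad (\varepsilon_r-1)^{-1}:=(1+\sigma)\lambda .
\]
For fixed $\sigma$, every sufficiently large $\varepsilon_r$ arises in this way. Below, $\rho$ is taken small in terms of $\sigma$.

Near the curve, let $z(s(x))$ be the point nearest to $x$ and let $r(x)$ be its distance from $x$. Put $\tau(x):=z'(s(x))$ in $D$ and $\tau:=0$ outside. In tube coordinates built on a parallel normal frame, the metric is $h^2ds^2+dy_1^2+dy_2^2$ and $\tau=h^{-1}\partial_s$. So $\tau$ is divergence free in $D$ and tangent to $\partial D$, and therefore $G\tau=\Phi*\tau$. Integration in the same coordinates gives
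\begin{equation}\label{log}
\int_D\frac{dy}{4\pi|x-y|}=\lambda+O(\rho^2)\qquad\text{uniformly for }x\in D .
\end{equation}

Let $A_0:=(1+\sigma)\lambda-\Re G$ on $L^2(D)^3$. The matrix $I+\hat x\hat x^\top$ has norm $2$. Hence \eqref{split}, \eqref{log} and Schur's test give $\|K\|\le\lambda+O(\rho^2)$ on this space. Also $\tau(x)\cdot\tau(y)=1+O(|x-y|)$ in $D$, so $\langle G\tau,\tau\rangle=(\lambda+O(\rho^2))|D|$. It follows that
\begin{equation}\label{A0}
A_0\ge\tfrac12\sigma\lambda+\Gamma,\qquad \langle A_0\tau,\tau\rangle\le2\sigma\lambda|D| .
\end{equation}
Define $\mathcal Yg:=A_0^{-1/2}(Hg|_D)$ and $\mathcal Y_0g:=l^{-1}\langle g,w_z\rangle A_0^{-1/2}\tau$. By \eqref{imG} and \eqref{LS},
\begin{equation}\label{FY}
F=\mathcal Y^*\mathcal Y\Big(I-\frac{i}{16\pi^2}\mathcal Y^*\mathcal Y\Big)^{-1}.
\end{equation}
We have $|D|=\pi\rho^2l$ and $|D|^2\le\langle A_0\tau,\tau\rangle\langle A_0^{-1}\tau,\tau\rangle$. Thus \eqref{A0} gives
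\begin{equation}\label{Y0}
\frac{C^{-1}}{\sigma\log(1/\rho)}\le\|\mathcal Y_0\|^2\le\frac{C}{\sigma\log(1/\rho)} .
\end{equation}

\begin{lemma}\label{rest}
We have $\|\mathcal Y-\mathcal Y_0\|_{\HS}^2\le C/\log(1/\rho)$, where $C$ does not depend on $\sigma$.
\end{lemma}
\begin{proof}
Let $E^i$ be a plane wave of amplitude one, and put $\mu:=l^{-1}\oint E^i\cdot dz$. Write
\[
E^i(z(s))=(\mu+u'(s))z'(s)+n(s),
\]
where $u$ is periodic with mean zero and $n\cdot z'=0$. Fix a radius $r_0$ within which the tube coordinates are valid. Let $\chi_1(r)$ equal $1$ for $r\le\rho$, equal $\log(r_0/r)/\log(r_0/\rho)$ for $\rho\le r\le r_0$, and vanish beyond. Let $\chi_2(r)$ equal $1$ for $r\le\rho$, vanish for $r\ge2\rho$, and be linear in between. Set
\[
\psi(x):=\chi_1(r)u(s)+\chi_2(r)\,n(s)\cdot(x-z(s)).
\]
We have $\int(\chi_1'^2+\chi_1^2)\,r\,dr\le C/\log(1/\rho)$. The second term of $\psi$ has a bounded gradient and a support of volume $O(\rho^2)$. Hence
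\[
\|\nabla\psi\|_{L^2(\R^3)}^2\le C/\log(1/\rho),\qquad E^i-\mu\tau=\nabla\psi+O(\rho)\quad\text{in }D .
\]
For $J\in L^2(D)^3$, estimate \eqref{A0} gives $|\langle\nabla\psi,J\rangle|\le\|\nabla\psi\|\,\|\Gamma J\|\le\|\nabla\psi\|\,\|A_0^{1/2}J\|$. Therefore
\[
\|A_0^{-1/2}(E^i-\mu\tau)\|^2\le2\|\nabla\psi\|^2+\frac{C\rho^2|D|}{\sigma\lambda}\le\frac{C}{\log(1/\rho)}
\]
as soon as $\rho^2\le\sigma$. Summing over two polarizations and integrating over the direction gives the claim.
\end{proof}

By \eqref{Y0} and Lemma \ref{rest}, $\|\mathcal Y-\mathcal Y_0\|_{\HS}\le C\sigma^{1/2}\|\mathcal Y_0\|$, and $\|\mathcal Y\|_{\HS}\to0$ as $\rho\to0$. The operator $\mathcal Y_0^*\mathcal Y_0/\|\mathcal Y_0\|^2$ is the orthogonal projection onto $w_z$. By \eqref{FY}, for all small $\rho$ the operator $F/\|\mathcal Y_0\|^2$ lies within $C\sigma^{1/2}$ of this projection in the Hilbert--Schmidt norm. Choosing first the curve by Lemma \ref{curve}, and then $\sigma$, proves part 3.

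\section{Appendix}
\subsection{Laminates near the identity}\label{A1}
Let $\varepsilon_*=I+\kappa(I+Z)$, where $\kappa\ne0$ has the sign of $\chi:=\varepsilon_r-1>-1$. Equation \eqref{lam} holds, with $\operatorname{tr}\mathsf M=1$, for
\[
v=\frac{\kappa(1+3/\chi)}{\kappa+\operatorname{tr}(I+Z)^{-1}},\qquad
\mathsf M=\frac{1}{1-v}\Big(\frac v\kappa(I+Z)^{-1}-\frac1\chi I\Big).
\]
As $(\kappa,Z)\to0$, the ratio $v/\kappa$ tends to $1/3+1/\chi$, which has the sign of $\chi$, and $\mathsf M\to I/3$. So $0<v<1$ and $\mathsf M>0$ when $\kappa$ and $Z$ are small.

\subsection{Radial functions with prescribed line integrals}\label{A2}
A smooth radial function $h$ on the plane can be written as $h(Y)=k(|Y|^2)$ with $k$ smooth, by Whitney's theorem on even functions. For $h$ of compact support, put
\[
(\mathcal Ah)(X):=-\frac1\pi\int_\R k'(|X|^2+t^2)\,dt .
\]
This function is smooth and radial. It vanishes for $|X|\ge r$ if $h$ vanishes for $|Y|\ge r$. Polar coordinates in the $(s,t)$ plane give
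\[
\int_\R(\mathcal Ah)(Y+sd)\,ds=-\int_0^\infty k'(|Y|^2+u)\,du=h(Y).
\]
For $h=h_0$ we have $k'\le0$, and $k'$ does not vanish identically on any interval $(u,1)$. Hence $\mathcal Ah_0>0$ in the open unit ball.

\subsection{The matrix $W$}\label{A3}
By \eqref{medium},
\[
\operatorname{mean}\big(S\,L(\Xi)^{-1}S\big)=\sum_{j=1}^3\Big(\overline{S_j}L(d+Qe_j)^{-1}S_j+S_jL(d-Qe_j)^{-1}\overline{S_j}\Big).
\]
This matrix is Hermitian because $\overline{S_j}=S_j^*$. We have $S_j(d+Qe_j)=(Q+d_j)m_j+(m_j\cdot d)e_j$ and $|d+Qe_j|^2-1=Q^2+2Qd_j$. Formula \eqref{Linv} then gives
\[
\overline{S_j}L(d+Qe_j)^{-1}S_j=-\overline{m_j}m_j^\top-Q^{-1}\big((m_j\cdot d)\overline{m_j}e_j^\top+(\overline{m_j}\cdot d)e_jm_j^\top\big)+O(Q^{-2}).
\]
The other term is obtained by exchanging $m_j$ with $\overline{m_j}$ and $Q$ with $-Q$. Now
\[
\overline{m_j}m_j^\top+m_j\overline{m_j}^\top=I-e_je_j^\top,\qquad (\overline{m_j}\cdot d)m_j-(m_j\cdot d)\overline{m_j}=i\,e_j\times d .
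\]
The mean is therefore
\[
-2I+\frac iQ\sum_{j=1}^3\big((e_j\times d)e_j^\top-e_j(e_j\times d)^\top\big)+O(Q^{-2}).
\]
The sum maps a vector $U$ to $U\times d-d\times U=-2\,d\times U$. This proves \eqref{W}.

\begin{thebibliography}{99}\small
\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, \emph{J. Analyse Math.} 30 (1976).
\bibitem{Al} G. Allaire, \emph{Shape Optimization by the Homogenization Method}, Springer, 2002.
\bibitem{AGK} T. Arens, R. Griesmaier and M. Kn\"oller, Maximizing the electromagnetic chirality of thin dielectric tubes, \emph{SIAM J. Appl. Math.} 81 (2021).
\bibitem{AGKS} T. Arens, R. Griesmaier, M. Kn\"oller and R. Schurr, Optimal design of tubular perfectly conducting objects in electromagnetic chirality, arXiv:2606.30891.
\bibitem{AHHK} T. Arens, F. Hagemann, F. Hettlich and A. Kirsch, The definition and measurement of electromagnetic chirality, \emph{Math. Methods Appl. Sci.} 41 (2018).
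\bibitem{CM} J. Cheng and R. B. Meyer, Pretransitional optical rotation in the isotropic phase of the cholesteric liquid crystal, \emph{Phys. Rev. A} 9 (1974).
\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.
\bibitem{CH} J.-M. Combes and P. D. Hislop, Localization for some continuous, random Hamiltonians in $d$-dimensions, \emph{J. Funct. Anal.} 124 (1994).
\bibitem{ES} V. Enss and B. Simon, Finite total cross-sections in nonrelativistic quantum mechanics, \emph{Comm. Math. Phys.} 76 (1980).
\bibitem{FFR} I. Fernandez-Corbaton, M. Fruhnert and C. Rockstuhl, Objects of maximum electromagnetic chirality, \emph{Phys. Rev. X} 6 (2016), 031013.
\bibitem{FGKR} I. Fernandez-Corbaton, R. Griesmaier, M. Kn\"oller and C. Rockstuhl, Maximizing the electromagnetic chirality of thin metallic nanowires at optical frequencies, arXiv:2208.01391.
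\bibitem{FMM} C. Forestiere et al., Electromagnetic scattering by networks of high-permittivity thin wires, arXiv:2102.08830.
\bibitem{GS} X. Garcia-Santiago et al., Towards maximally electromagnetically chiral scatterers at optical frequencies, arXiv:2112.04422.
\bibitem{HPS} B. Harrach, V. Pohjola and M. Salo, Monotonicity and local uniqueness for the Helmholtz equation, \emph{Anal. PDE} 12 (2019).
\bibitem{KS} M. Kar and M. Sini, On the inverse elastic scattering by interfaces using one type of scattered waves, arXiv preprint, November 2013.
\bibitem{LA} J. Lasa-Alonso et al., Correlations between helicity and optical losses within general electromagnetic scattering theory, arXiv:2201.06975.
\bibitem{Le} U. Leonhardt, Notes on conformal invisibility devices, arXiv:physics/0605227.
\bibitem{OT} J. Olmos-Trigo et al., Spheres of maximum electromagnetic chirality, arXiv:2303.08719.
\end{thebibliography}
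\end{document}
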